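# Difference-in-Differences for General Treatment Strategies with Outcome Feedback and Confounded Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel trends assumptions generally fail when treatment responds to past outcomes, or when an unmeasured confounder also drives time-varying covariates. Heterogeneous effects are then known not to be identified. We show that they are nearly identified if treatment switches on and off, and we find the exact order of the remaining ambiguity. The model allows unit-specific treatment effects and nonparametric time effects. The method compares each period with the unit's *next* visit to a treatment state. Suppose each relevant state has probability at least $\eta$ per period, and $n$ periods are observed from the start of an $h$-period dynamic strategy. Then the mean outcome under the strategy, conditional on any feature of the past, is determined to within order $n^{h-1}(1-\eta)^n$. This order cannot be improved. With discrete covariates, the minimax risk from $N$ units is of order $N^{-1/2}+n^{h-1}(1-\eta)^n$. Pre-treatment data are no substitute: $t$ such periods shrink the worst-case ambiguity in an immediate effect by at most a factor of order $\sqrt t$. For immediate effects we also give doubly robust estimators, and exponential bounds under continuous treatments and under nonseparable time effects.

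## 1 Introduction

Treatments that switch on and off are usually switched for a reason. A worker enters training after a fall in earnings, and a drug is restarted after a relapse. The unmeasured traits that motivate a difference-in-differences (DiD) analysis tend to affect these decisions, the covariates that inform them, and the size of the effect. We ask what can be learned about treatment strategies when all these dependences are present and outcomes also drift with calendar time.

Shahn et al. (2022) identified structural nested mean models (SNMMs) under parallel trends. Dukes et al. (2026) developed marginal SNMMs, which relate the effects of general strategies to selected time-varying covariates; see also Renson et al. (2023). The causal graph offered in support of their assumption has two notable restrictions. No unmeasured variable affects both treatment and covariates, and the baseline outcome level has no descendants. Other recent proposals also restrict the covariate process, by assuming that it is unconfounded given observed variables (Caetano et al., 2026) or homogeneous across units (Botosaru and Liu, 2026).

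There is a known obstacle to removing such restrictions. Chamberlain (2022) showed in a two-period model that feedback and unit-specific effects together destroy identification, even of the time effect. The estimators of Arellano and Bond (1991) allow feedback but assume a common effect. Lee (2026) gives bounds in linear random coefficient models. Bonhomme (2025) reviews this work and calls for methods that allow feedback while treating heterogeneity as the recent DiD literature does.

We give such a method and show that its rate is optimal. A past outcome is a biased proxy for a unit's fixed effect, because its noise may have caused the current treatment. A future outcome does not have this defect, but it contains an unknown future time effect. Removing that time effect requires still later outcomes, and the recursion ends at the last period with no valid comparison. Our main observation is that the error made there is forgotten geometrically fast as the recursion runs backwards. Switching, often regarded as a complication for DiD, thus supplies the protection against feedback.

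The closest earlier result is that of Chernozhukov et al. (2013). They use the first visit to each value of a discrete regressor to obtain dynamic bounds that can shrink exponentially. We borrow that device. Their nonparametric dynamic bounds assume time homogeneity, which excludes the time effects that DiD is meant to remove. Bian et al. (2025) evaluate policies with additive unit and time components in the transition law, as we do in Section 3. They fit unit effects by least squares and obtain errors that are polynomial in the panel dimensions. Beyhum et al. (2026) obtain exponentially small bias in parametric nonlinear panels. Forward differencing goes back to Arellano and Bover (1995), and sequentially constructed weights for adaptive data appear in Deshpande et al. (2018). Lemma 1 adapts Doeblin's classical contraction argument.

Section 2 treats the immediate effect of treatment, and Section 3 treats general strategies. Section 4 gives lower bounds, including one for staggered adoption. Section 5 concludes. Proofs not given in the text are in the Appendix.

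## 2 The Immediate Effect of Treatment

### 2.1 Identification

We observe $N$ independent copies of $(Z_0,Y_0,A_0,\ldots,A_{K-1},Z_K,Y_K)$. Here $Z_m$ denotes covariates, $Y_m\in[0,1]$ the outcome, and $A_m$ a finitely valued treatment. Overbars denote histories. Let $U$ be an unmeasured time-invariant variable, and put
$$O_m=(\bar Z_m,\bar Y_m,\bar A_m),\qquad \mathcal F_m=\sigma(U,O_m),$$
with $\mathcal F_K$ generated by $U$ and all the data. All variables take values in standard Borel spaces. We fix a time $t$ and write $n=K-t$.

Let $L_m$ be an analyst-chosen function of the history preceding $A_m$. It may include lagged outcomes and treatments. Put $X_m=(L_m,A_m)$, $D_m=I(A_m=0)$ and $Y^0_{m+1}=Y_{m+1}(\bar A_{m-1},0)$.

**Assumption 1** (Unit-level parallel trends). For $t\le m<K$, $Y^0_{m+1}=Y_{m+1}$ when $A_m=0$, and
$$\mathbb E(Y^0_{m+1}\mid\mathcal F_m)=\alpha+\lambda_m(L_m),$$
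where $\alpha=\alpha(U)\in[0,1]$ and the functions $\lambda_m$ are unknown.

Treated outcomes are unrestricted. Constant $\alpha$ gives the usual model for adjustment by lagged outcomes, and empty $L_m$ gives the two-way fixed effects model. Treatment and covariates may depend on $U$ and on all past outcomes, subject to the next assumption. We state it for a set $c$ of values of $X_m$; in this section $c=\{A_m=0\}$.

**Assumption 2** (Recurrence of $c$). There are $\eta\in(0,1)$, an integer $\ell\ge1$, sub-probability kernels $M_m$ and probability measures $\nu_m$ on $c$ such that
$$\mathbb P(X_m\in\cdot\mid\mathcal F_{m-1})\ge M_m(\cdot\mid X_{m-1}),\qquad t<m<K,$$
and $(M_{m+1}\cdots M_{m+\ell})(\cdot\mid x)\ge\eta\nu_{m+\ell}$ for all $x$ whenever $t\le m<K-\ell$.

For $\ell=1$ this says $\mathbb P(X_m\in\cdot\mid\mathcal F_{m-1})\ge\eta\nu_m$. With empty $L_m$, it says that every unit has chance at least $\eta$ of being untreated next period. Since $\mathcal F_{m-1}$ excludes $Y_m$, treatment may even be a deterministic function of the latest outcome. Larger $\ell$ accommodates lags: if $L_m$ consists of the last $j$ treatments and $\mathbb P(A_m=0\mid\mathcal F_{m-1})\ge\epsilon$, take $\ell=j+1$ and $\eta=\epsilon^{j+1}$. Baseline covariates can be handled by conditioning on them throughout. We write $\rho=(1-\eta)^{1/\ell}$.

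**Assumption 3** (Positivity). $\mathbb P(A_t=0\mid L_t)\ge\epsilon>0$.

Set $a_K=0$, and for $m=K-1,\ldots,t$ define
$$\mu^*_m(L_m)=\mathbb E(Y_{m+1}-a_{m+1}\mid L_m,A_m=0),\qquad a_m=D_m\{Y_{m+1}-\mu^*_m(L_m)\}+(1-D_m)a_{m+1}.\tag{1}$$
Thus $a_m$ is the unit's residual at its first untreated time from $m$ onwards. These quantities involve only the observed data and their law.

**Theorem 1.** *Under Assumptions 1–3, the pseudo-outcome $\Phi=\mu^*_t(L_t)+a_{t+1}$ satisfies, with probability one,*
$$|\mathbb E(\Phi-Y^0_{t+1}\mid\mathcal F_t)|\le(1-\eta)^{\lfloor(n-1)/\ell\rfloor}.$$

The same bound therefore holds conditionally on $A_t=1$ and any effect modifier. The proof rests on the following lemma.

**Lemma 1.** *Let Assumption 2 hold and put $D_m=I(X_m\in c)$. Given $t\le k<K$ and a bounded $\mathcal F_k$-measurable $u_k$, define backwards to time $t$*
$$e_m(X_m)=\mathbb E(u_m\mid X_m),\qquad u_{m-1}=\mathbb E\{D_me_m(X_m)+(1-D_m)u_m\mid\mathcal F_{m-1}\}.\tag{2}$$
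*Let $I_m$ be the smallest closed interval containing $u_m$ almost surely. Then $e_m(X_m)\in I_m$, $I_{m-1}\subset I_m$, and $|I_m|\le(1-\eta)^{\lfloor(k-m)/\ell\rfloor}|I_k|$.*

*Proof.* The inclusions hold because (2) only takes averages. Choose each $e_j$ to take all its values in $I_j$. It suffices to show $|I_m|\le(1-\eta)|I_{m+\ell}|$.

Write $I_{m+\ell}=[y,y']$, and put $f_{m+\ell}(x)=I(x\in c)\{e_{m+\ell}(x)-y\}\ge0$ and $f_{j-1}=M_jf_j$. The inequality
$$D_je_j(X_j)+(1-D_j)u_j\ge y+f_j(X_j)$$
holds at $j=m+\ell$. If it holds at $j$, Assumption 2 gives $u_{j-1}\ge y+f_{j-1}(X_{j-1})$. Conditioning on $X_{j-1}$ gives the same bound for $e_{j-1}$, so the inequality holds at $j-1$.

Hence $u_m\ge y+\eta(\bar e-y)$, where $\bar e=\int e_{m+\ell}\,d\nu_{m+\ell}$. By symmetry $u_m\le y'-\eta(y'-\bar e)$. These limits differ by $(1-\eta)(y'-y)$. ∎

*Proof of Theorem 1.* Put $u_m=\mathbb E(a_{m+1}-\alpha\mid\mathcal F_m)$ and $e_m(X_m)=\mathbb E(u_m\mid X_m)$. Assumption 1 and (1) give
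$$\mu^*_m(L_m)=\lambda_m(L_m)-e_m(X_m)\ \text{ on }\{D_m=1\},\qquad \mathbb E(a_m-\alpha\mid\mathcal F_m)=D_me_m(X_m)+(1-D_m)u_m.\tag{3}$$
So $u_m$ obeys (2), starting from $u_{K-1}=-\alpha$. By positivity, $\mathbb E(\Phi-Y^0_{t+1}\mid\mathcal F_t)=u_t-e_t(L_t,0)$, and both terms lie in $I_t$. ∎

### 2.2 Semiparametric estimation

Let $\theta=\mathbb E(bY^0_{t+1})$ and $\theta^*=\mathbb E(b\Phi)$, where $b=b(O_t)$ and $|b|\le1$. Taking $b$ to be $A_t$ times a function of the effect modifiers gives the unknown term in the estimating equations for a marginal SNMM.

For bounded functions $\mu_m,\omega_m$ of $L_m$, set $r_t=b$ and define
$$w_t=D_t\omega_t(L_t),\qquad w_m=D_m\{r_m-\omega_m(L_m)\}\quad(m>t),\qquad r_{m+1}=r_m-w_m,$$
$$\phi(\mu,\omega)=b\mu_t(L_t)+\sum_{m=t}^{K-1}w_m\{Y_{m+1}-\mu_m(L_m)\}.$$
The regression targets for $\omega$ are
$$\tilde\omega_t=\frac{\mathbb E(b\mid L_t)}{\mathbb P(A_t=0\mid L_t)},\qquad \tilde\omega_m=\mathbb E(r_m\mid L_m,A_m=0)\quad(m>t).$$
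Choosing $\omega_m=\tilde\omega_m$ successively defines $\omega^*$, $r^*$ and $w^*$. Put $\phi^*=\phi(\mu^*,\omega^*)$.

**Algorithm 1** (Cross-fit estimator).

1. Divide the units into a fixed number of equal folds.
2. Outside each fold, fit the regressions (1) backwards in time and the regressions for $\omega$ forwards in time.
3. Evaluate $\phi(\hat\mu,\hat\omega)$ inside the fold, and let $\hat\theta$ be the average over all units.

Cross-fitting is used as in Chernozhukov et al. (2018). Below, $\|\cdot\|$ is the $L_2(\mathbb P)$ norm.

**Theorem 2.** *Let Assumptions 1–3 hold.*

*(i) With $B_m=\mathbb E\{D_m(\tilde\omega_m-\omega_m)(\mu_m-\mu^*_m)\}$, we have $\mathbb E\phi(\mu,\omega)-\theta^*=B_t-\sum_{m>t}B_m$.*

*(ii) Even without Assumption 2, $\theta-\theta^*=\mathbb E(r^*_K\alpha)$ and $|\theta-\theta^*|\le\frac12\mathbb E|r^*_K|$.*

*(iii) Let $N\to\infty$ and $\sqrt N\rho^n\to0$, with $\eta,\ell,\epsilon$ fixed and $\sigma^2=\operatorname{var}\phi^*$ bounded away from zero. Suppose that in each fold $\|\phi(\hat\mu,\hat\omega)-\phi^*\|=o_{\mathbb P}(1)$ and*
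$$\sum_m\|D_m(\hat\omega_m-\tilde\omega_m)\|\,\|D_m(\hat\mu_m-\mu^*_m)\|=o_{\mathbb P}(N^{-1/2}),$$
*where $\tilde\omega$ is computed from $\hat\omega$. Then $\sqrt N(\hat\theta-\theta)/\sigma$ converges in distribution to a standard normal.*

Part (i) is double robustness at each time point. Part (ii) bounds the identification error by a functional of the observed law, so the analyst need not know $\eta$.

### 2.3 Continuous treatments and nonseparable time effects

Exponential decay does not depend on exact returns to a treatment level. In the next result treatment may be continuous, and outcomes need only be square integrable. Let $X^g_t$ be the value of $X_t$ when $A_t$ is set by a rule $g$.

**Theorem 3.** *Suppose that for $t\le m<K$,*
$$\mathbb E(Y_{m+1}\mid\mathcal F_m)=\lambda_m(X_m)+\alpha^TB(X_m),$$
*where $\alpha(U)$ is a square integrable vector and $B$ is known and bounded with $|B|\ge1$. For $t<m<K$, let $\mathbb P(X_m\in\cdot\mid\mathcal F_{m-1})\ge\eta\nu_m$, where $\int BB^T|B|^{-2}d\nu_m$ has eigenvalues at least $\kappa>0$. Suppose the law of $X^g_t$ has a bounded density with respect to that of $X_t$. Put $\theta=\mathbb E[b\{\lambda_t(X^g_t)+\alpha^TB(X^g_t)\}]$. There are weights $w_m(O_m)$, determined by the observed law, such that*
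$$\Big|\theta-\sum_{m=t}^{K-1}\mathbb E(w_mY_{m+1})\Big|\le C(1-\eta\kappa)^{(n-1)/2}\big(\mathbb E|\alpha-\mathbb E\alpha|^2\big)^{1/2},$$
*where $C$ depends only on the bounds for $B$ and the density.*

Additivity can also be dropped. The following is a version of the changes-in-changes model of Athey and Imbens (2006) with feedback.

**Theorem 4.** *Keep consistency, and replace the mean restriction in Assumption 1 by $Y^0_{m+1}=k_m(L_m,V_{m+1})$, with $k_m(l,\cdot)$ unknown, continuous and strictly increasing. Suppose that given $\mathcal F_m$, $V_{m+1}$ has distribution function $F(\cdot\mid U)$ on $[0,1]$, with density between $\kappa$ and $1/\kappa$. Let Assumption 2 hold with $\ell=1$, and let Assumption 3 hold. Any two such models $\mathbb P,\mathbb P'$ with the same observed law satisfy, with probability one,*
$$\sup_y|\mathbb P(Y^0_{t+1}\le y\mid O_t)-\mathbb P'(Y^0_{t+1}\le y\mid O_t)|\le\kappa^{-1}(1-\eta\kappa^2)^{n-1}.$$

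## 3 General Treatment Strategies

### 3.1 Nonparametric identification

We return to finitely valued treatments and outcomes in $[0,1]$. Let a regime $g$ assign $A_m$ as a function of $(\bar Z_m,\bar A_{m-1})$ at times $t,\ldots,t+h-1$, where $h\le n$. The counterfactual of interest is $Y^g=Y_{t+h}(\bar A_{t-1},g)$. Now $L_m$ is a function of $(\bar Z_m,\bar A_{m-1})$, and $Y_m$ may be included in $Z_m$.

Partition the values of $X_m$ into finitely many *cells*, for example by treatment level. Write $c(x)$ for the cell of $x$, and $C_m=c(X_m)$. A *path* of length $j<h$ is $p=(\bar Z_t,\bar A_{t-1},z_1,\ldots,z_j)$, and $pz$ is its extension by $z$. Let $p_0$ be the observed path of length zero. Let $x_p$ be the value of $X_{t+j}$ when covariates follow $p$ and treatments follow $g$. Put $c_p=c(x_p)$, and let $\mathcal C$ be the set of all such cells.

**Assumption 4** (Unit-level parallel trends for outcomes and covariates). For $t\le m<K$, on $\{C_m\in\mathcal C\}$,
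$$\mathbb E(Y_{m+1}\mid\mathcal F_m)=\lambda_m(X_m)+\alpha(U,C_m),$$
and $Z_{m+1}$ has conditional density $q_m(\cdot\mid X_m)+\beta(\cdot\mid U,C_m)$ given $\mathcal F_m$, with respect to a $\sigma$-finite measure $\zeta$. For all values of their arguments, these sums are respectively a number in $[0,1]$ and a probability density. The same formulas govern the counterfactual process under $g$, given $\mathcal F_t$ and its own past.

The last sentence expresses consistency and sequential exchangeability given $U$. The confounder acts on treatment, covariates and outcome, and may modify the effect of treatment on both of the latter.

**Assumption 5** (Recurrence and positivity). Assumption 2 holds for every $c\in\mathcal C$ with common $\eta,\ell$. For each $j<h$, the image of $\mathbb P\times\zeta^j$ under $p\mapsto x_p$ is absolutely continuous with respect to the law of $X_{t+j}$.

By the g-formula given $U$ (Robins, 1986), $\mathbb E(Y^g\mid\mathcal F_t)=G_0(p_0,U)$, where
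$$G_{h-1}(p,U)=\lambda_{t+h-1}(x_p)+\alpha(U,c_p),$$
$$G_j(p,U)=\int G_{j+1}(pz,U)\{q_{t+j}(z\mid x_p)+\beta(z\mid U,c_p)\}\,d\zeta(z).$$
This expression multiplies unit-specific terms, so each factor needs a proxy from a separate visit.

Let $\tau(s,c)$ be the first $m\in[s,K-1]$ with $C_m=c$, or $\infty$ if there is none. Write $\delta_z$ for a point mass. With $\tau=\tau(s,c)$, define backwards in time
$$a_s(c)=Y_{\tau+1}-\mu^*_\tau(X_\tau),\qquad \mu^*_m(x)=\mathbb E\{Y_{m+1}-a_{m+1}(c(x))\mid X_m=x\},$$
$$S_s(c)=\delta_{Z_{\tau+1}}-Q^*_\tau(\cdot\mid X_\tau),\qquad Q^*_m(\cdot\mid x)=\mathbb E\{\delta_{Z_{m+1}}-S_{m+1}(c(x))\mid X_m=x\}.\tag{4}$$
Both $a_s(c)$ and the signed measure $S_s(c)$ are zero if $\tau=\infty$. Now set
$$\Phi_{h-1}(p,s)=\mu^*_{t+h-1}(x_p)+a_s(c_p),$$
$$\Phi_j(p,s)=\int\Phi_{j+1}\{pz,\tau(s,c_p)+1\}\,\{Q^*_{t+j}(dz\mid x_p)+S_s(c_p)(dz)\},\tag{5}$$
and $\Phi^g=\Phi_0(p_0,t)$. Each step takes its time component from the intended calendar time and its unit component from the next unused visit to the required cell.

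**Theorem 5.** *Under Assumptions 4 and 5, $\Phi^g$ is determined by the observed data and their law. With probability one,*
$$|\mathbb E(\Phi^g-Y^g\mid\mathcal F_t)|\le Cn^{h-1}\rho^n,$$
*where $C$ depends only on $h,\eta,\ell$.*

**Remark 1.** Every marginal blip function of Dukes et al. (2026) is a conditional mean of $Y^g-Y^{g'}$, for two regimes, given a function of $O_t$. Applied to both regimes, Theorem 5 determines it uniformly to the stated order. No blip model is needed, and the effect modifiers need not be nested over time.

### 3.2 Estimation

Suppose that $Z_m$ and $X_m$ take values in fixed finite sets. Let $\theta=\mathbb E(bY^g)$, with $b=b(O_t)$ and $|b|\le1$.

**Algorithm 2** (General regimes).

1. Retain only the first $\min(n,h+\lfloor N^{1/4}\rfloor)$ treatment periods from time $t$ onwards.
2. On half of the units, compute (4) using sample means, taking the mean of an empty stratum to be zero.
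3. On the other half, average $b\Phi^g$ computed from these estimates. Truncate to $[-1,1]$ to obtain $\hat\theta$.

**Theorem 6.** *Let Assumptions 4 and 5 hold, and let $\mathbb P(X_m=x)\ge\epsilon$ whenever $t\le m<K$ and $c(x)\in\mathcal C$. Then*
$$\mathbb E|\hat\theta-\theta|\le C(N^{-1/2}+n^{h-1}\rho^n),$$
*where $C$ depends only on $h,\eta,\ell,\epsilon$ and the sizes of the finite sets.*

## 4 Optimality

### 4.1 The exact rate

The rates above are unimprovable already for binary data. Take $Z_m=Y_m$ and $X_m=C_m=A_m$. Let $g$ withhold treatment at $t$, and thereafter treat exactly when the latest outcome is zero. Fix $\eta<1/2$. Let $\mathcal M$ consist of the laws satisfying Assumptions 4 and 5 with $\ell=1$, and $\mathbb P(A_t=a)\ge\eta$ for $a=0,1$.

**Theorem 7.** *For every $n\ge h$, two laws in $\mathcal M$ have the same observed distribution and values of $\mathbb EY^g$ that differ by at least $C^{-1}n^{h-1}(1-\eta)^n$. Moreover,*
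$$\inf_{\hat\theta}\sup_{\mathcal M}\mathbb E|\hat\theta-\mathbb EY^g|\asymp N^{-1/2}+n^{h-1}(1-\eta)^n.$$
*The constants depend only on $h$ and $\eta$.*

In particular, the root-$N$ rate is attainable exactly when
$$n\ge\frac{\frac12\log N+(h-1)\log\log N}{|\log(1-\eta)|}-O(1).$$

### 4.2 Pre-treatment periods and staggered adoption

Conventional DiD draws its comparisons from before treatment. Under feedback, those periods help only polynomially.

**Theorem 8.** *In Section 2.1, let $L_m$ be empty, let $t\ge1$, and let all units be untreated before $t$. Require Assumption 1 at every $m\ge0$, and Assumption 3 with $\epsilon=1/8$. For every $n\ge1$, there are two such laws with the same observed distribution whose values of $\mathbb E(Y_{t+1}-Y^0_{t+1}\mid A_t=1)$ differ by at least*

*(i) $(1-\eta)^{n-1}/(32\sqrt t)$, with Assumption 2 holding for $\ell=1$ and any given $\eta\in(0,1)$;*

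*(ii) $1/(4\sqrt t)$, with treatment absorbing.*

The order in (ii) is attained by ordinary DiD against the pre-treatment mean, when both groups have probability bounded away from zero. Indeed, the mean of $t$ pre-treatment errors, which are martingale differences, has $L_2$ norm at most $1/(2\sqrt t)$. Thus longer follow-up does not improve the worst case under staggered adoption, whereas it improves it geometrically under switching.

## 5 Conclusion

With switching treatments, DiD can tolerate outcome feedback and unmeasured confounding of covariates at an exponentially small cost in identification. For $\ell=1$, Theorems 5–7 give the exact order of that cost.

The model is not nested with that of Dukes et al. (2026). We require the time-invariant unit effect and the summary $X_m$ to carry all dependence on the past, and we require recurrence. Their assumption permits unrestricted carryover and absorbing treatment. Theorem 8 shows that recurrence cannot simply be omitted.

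Some questions remain. For $h>1$, our covariate model is additive in densities, which describes mixtures rather than location shifts, and our risk bound requires discrete covariates. We have not shown that the exponents for $\ell>1$, or those in Theorems 3 and 4, are optimal.

# Appendix

Constants $C$ may change from line to line.

## A Identification

### A.1 Proof of Theorem 3

Let $w_t$ be the density of the signed measure $\mathbb E\{bI(X^g_t\in\cdot)\}$ with respect to the law of $X_t$, evaluated at $X_t$. Put $r_{t+1}=bB(X^g_t)-w_tB(X_t)$. This vector is bounded and has mean zero, and
$$\theta=\mathbb E(w_tY_{t+1})+\mathbb E(r_{t+1}^T\alpha).$$

For $m>t$, set $\bar r_m(x)=\mathbb E(r_m\mid X_m=x)$ and
$$w_m=\frac{B(X_m)^T\{r_m-\bar r_m(X_m)\}}{|B(X_m)|^2},\qquad r_{m+1}=r_m-w_mB(X_m).$$
Since $\mathbb E(w_m\mid X_m)=0$, we have $\mathbb Er_{m+1}=0$ and $\mathbb E(w_mY_{m+1})=\mathbb E\{(r_m-r_{m+1})^T\alpha\}$. Summing shows that the error in the theorem is $\mathbb E\{r_K^T(\alpha-\mathbb E\alpha)\}$.

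The same orthogonality gives $\mathbb E|r_m|^2-\mathbb E|r_{m+1}|^2=\mathbb E\{w_m^2|B(X_m)|^2\}$. Because $r_m$ is $\mathcal F_{m-1}$-measurable with mean zero, this is at least
$$\eta\int\frac{\mathbb E[B(x)^T\{r_m-\bar r_m(x)\}]^2}{|B(x)|^2}\,d\nu_m(x)\ge\eta\int\frac{\mathbb E\{B(x)^Tr_m\}^2}{|B(x)|^2}\,d\nu_m(x)\ge\eta\kappa\,\mathbb E|r_m|^2.$$
Iterate and apply the Cauchy–Schwarz inequality. ∎

### A.2 Proof of Theorem 4

Put $H_m(v)=\mathbb E\{F(v\mid U)\mid O_m\}$, and define $H'_m$ likewise in the second model. Both are distribution functions with slopes in $[\kappa,1/\kappa]$, and both are martingales in $m$ under the common observed law. Fix $v$, and let $v_m\in[0,1]$ solve $H'_m(v_m)=H_m(v)$.

On $\{A_m=0\}$, the models give the same conditional law for $Y_{m+1}$. Hence $k_m(L_m,\cdot)$ and $k'_m(L_m,\cdot)$ have the same range there, and $v_m=\tilde v_m(L_m)$, where $k'_m\{l,\tilde v_m(l)\}=k_m(l,v)$.

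The martingale property gives
$$0=\mathbb E\{H'_m(v_m)-H'_m(v_{m-1})\mid O_{m-1}\}=\mathbb E\{s_m(v_m-v_{m-1})\mid O_{m-1}\}$$
for a random slope $s_m\in[\kappa,1/\kappa]$. So $v_{m-1}$ is a weighted conditional mean of $v_m$. If $v_m\in[y,y']$ almost surely and $\bar v=\int\tilde v_m\,d\nu_m$, recurrence gives
$$y+\eta\kappa^2(\bar v-y)\le v_{m-1}\le y'-\eta\kappa^2(y'-\bar v).$$
Thus $v_t$ lies in a fixed interval of length at most $(1-\eta\kappa^2)^{n-1}$. By positivity, $\tilde v_t(L_t)$ is defined and lies in that interval for treated units too.

At the point $k_t(L_t,v)$, the two counterfactual distribution functions equal $H'_t(v_t)$ and $H'_t\{\tilde v_t(L_t)\}$. They differ by at most the claimed amount. Take rational $v$ and use continuity. ∎

### A.3 Proof of Theorem 5

Assumption 2 gives conditional probability at least $\eta$ of visiting $c$ in each block of $\ell$ periods. Hence
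$$\mathbb P\{\tau(s,c)>s+j\mid\mathcal F_s\}\le C\rho^j,\qquad s+j<K.\tag{6}$$
Fix a value $u_0$ of $U$, and absorb $\alpha(u_0,c)$ and $\beta(\cdot\mid u_0,c)$ into $\lambda_m$ and $q_m$. Then $\lambda_m\in[0,1]$, $|\alpha|\le1$, $q_m$ is a probability density, and $\|\beta\|_1\le2$. We identify signed measures with their densities, and write $\|\cdot\|_1$ for total variation.

**Lemma 2.** *There are versions with $|\mu^*_m|\le2$ and $\|Q^*_m\|_1\le3$ such that, almost surely, for all $c\in\mathcal C$, $x\in c$ and $t\le m,s<K$,*
$$|\mu^*_m(x)+\mathbb E\{a_s(c)\mid\mathcal F_s\}-\lambda_m(x)-\alpha(U,c)|\le C\rho^{K-\max(m,s)},$$
$$\|Q^*_m(\cdot\mid x)+\mathbb E\{S_s(c)\mid\mathcal F_s\}-q_m(\cdot\mid x)-\beta(\cdot\mid U,c)\|_1\le C\rho^{K-\max(m,s)}.$$

*Proof.* Run (2) from $u_{K-1}=-\alpha(U,c)$. As in (3), the first difference equals $D_se_s(X_s)+(1-D_s)u_s-e_m(x)$. Choose $e_m$ with all values in $I_m$. This is then a difference of two points of $I_{\max(m,s)}$, so Lemma 1 applies.

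For the second bound, run (2) in the separable space $L_1(\zeta)$ from $u_{K-1}=-\beta(\cdot\mid U,c)$. Backward induction gives $Q^*_m=q_m-e_m$ and the same expression for the difference. Choose countably many functions $f$ with $|f|\le1$ that determine the $L_1$ norm, and apply Lemma 1 to each $\int fu_m\,d\zeta$. On the single null set of $x$ where some interval constraint fails, redefine $e_m(x)=\mathbb Eu_m$. Taking the supremum over $f$ proves the bound, and also gives $\|e_m\|_1\le2$. ∎

The choice of versions does not affect $\Phi^g$ almost surely. Formula (5) evaluates them at observed $X_\tau$ and at points $x_p$. Each new coordinate of $p$ is either integrated against a $\zeta$-dominated measure or equals $Z_{\tau+1}$, for a strictly increasing sequence of visits $\tau$. The latter has a $\zeta$-density given $\mathcal F_\tau$. By Assumption 5, null sets of $X_{t+j}$ therefore contribute nothing.

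By Lemma 2, every $\Phi_j$ is bounded by a constant depending on $h$. We compute conditional expectations from fixed regular transition kernels, so that null sets do not depend on $p$. We claim that for $t\le s<K$ and all paths $p$ of length $j$,
$$|\mathbb E\{\Phi_j(p,s)\mid\mathcal F_s\}-G_j(p,U)|\le C(K-s)^{h-1-j}\rho^{K-s}.\tag{7}$$
For $j=h-1$ this follows from Lemma 2, since $\max(t+j,s)\le s+h$.

Suppose (7) holds at $j+1$. Write $\tau=\tau(s,c_p)$ and $\Gamma=Q^*_{t+j}(\cdot\mid x_p)+S_s(c_p)$, so that $\|\Gamma\|_1\le7$. Then
$$\Phi_j(p,s)=\int G_{j+1}(pz,U)\,\Gamma(dz)+\int\{\Phi_{j+1}(pz,\tau+1)-G_{j+1}(pz,U)\}\,\Gamma(dz).$$
The first integrand is $\mathcal F_s$-measurable and lies in $[0,1]$. By Lemma 2, the first term has conditional mean within $C\rho^{K-s}$ of $G_j(p,U)$.

For the second term, $\Gamma$ is $\mathcal F_{m+1}$-measurable on $\{\tau=m\}$. If $m\le K-2$, condition on $\mathcal F_{m+1}$ and use (7) at $j+1$. If $\tau\ge K-1$, use boundedness. By (6), the conditional mean of the second term is at most
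$$C\sum_{m=s}^{K-2}\rho^{m-s}(K-m-1)^{h-2-j}\rho^{K-m-1}+C\rho^{K-s}\le C(K-s)^{h-1-j}\rho^{K-s}$$
in absolute value. This proves (7). Take $j=0$ and $s=t$. ∎

## B Estimation

### B.1 Proof of Theorem 2

(i) Put $\varepsilon_m=Y_{m+1}-\mu^*_m(L_m)$. By (1), $\mathbb E\{D_m(\varepsilon_m-a_{m+1})\mid L_m\}=0$. For $m>t$,
$$r_ma_m-r_{m+1}a_{m+1}=w_m\varepsilon_m+D_m\omega_m(\varepsilon_m-a_{m+1}).$$
Taking expectations and summing gives $\sum_{m>t}\mathbb E(w_m\varepsilon_m)=\mathbb E(r_{t+1}a_{t+1})$. Also $\mathbb E(w_t\varepsilon_t)=\mathbb E(w_ta_{t+1})$. Since $w_t+r_{t+1}=b$, we obtain $\mathbb E\phi(\mu^*,\omega)=\theta^*$ for every $\omega$. Finally,
$$\phi(\mu,\omega)-\phi(\mu^*,\omega)=(b-w_t)(\mu_t-\mu^*_t)-\sum_{m>t}w_m(\mu_m-\mu^*_m).$$
Conditioning each term on the corresponding $L_m$ gives the result.

(ii) Part (i) does not use Assumption 2, and gives $\mathbb E\phi(\lambda,\omega^*)=\theta^*$. By Assumption 1, the same expectation is
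$$\mathbb E(b\lambda_t)+\sum_m\mathbb E(w^*_m\alpha)=\theta-\mathbb E(r^*_K\alpha).$$
Each $r^*_m$ with $m>t$ has mean zero, so $\alpha$ may be replaced by $\alpha-1/2$.

(iii) For $m>t$ we have $r^*_{m+1}=\Pi_mr^*_m$, where $\Pi_mf=D_m\mathbb E(f\mid X_m)+(1-D_m)f$. This operator is self-adjoint and does not increase the supremum norm, so $|r^*_m|\le1+1/\epsilon$. Run (2) from $u_m=\operatorname{sign}(r^*_{m+1})$. As $r^*_j$ is $\mathcal F_{j-1}$-measurable for $j>t$,
$$\mathbb E|r^*_{m+1}|=\mathbb E(r^*_m\Pi_mu_m)=\mathbb E(r^*_mu_{m-1})=\cdots=\mathbb E(r^*_{t+1}u_t)\le C\rho^{m-t}.$$
The last step uses $\mathbb Er^*_{t+1}=0$ and Lemma 1. Hence the $L_4$ norm of $w^*_m$ is at most $C\rho^{(m-t)/4}$. By (3), $\mu^*_m$ is uniformly bounded, so $\mathbb E|\phi^*|^4\le C$ uniformly in $K$.

Condition on the training folds. By Chebyshev's inequality, the fold average of $\phi(\hat\mu,\hat\omega)-\phi^*$ is within $o_{\mathbb P}(N^{-1/2})$ of its conditional mean. That mean is $o_{\mathbb P}(N^{-1/2})$ by (i). Theorem 1 gives $\theta^*-\theta=o(N^{-1/2})$. Lyapunov's theorem completes the proof. ∎

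### B.2 Proof of Theorem 6

If Algorithm 2 shortens the panel, the bound of Theorem 5 for the shortened panel is $O(N^{-1/2})$. We may therefore assume $n\le h+N^{1/4}$ and take the target to be $\mathbb E(b\Phi^g)$.

*Regression errors.* Fix a cell $c$ and a response $R$, which is either $Y$ or an indicator $I(Z=z)$. Write $\mu^*$ for the corresponding regressions in (4) and $\hat\mu$ for their estimates. Then $|\mu^*|\le2$. Let $\tau_m=\tau(m+1,c)$, and interpret terms indexed by $\infty$ as zero.

Conditionally on $X_m=x$, consider two sampling errors: that of the mean of $R_{m+1}-R_{\tau_m+1}$, and the $\ell_1$ error of the empirical law of $(\tau_m,X_{\tau_m})$. Let $\Delta_m$ be the largest sum of their absolute values, over cells, responses and $x$.

By (6), the square roots of the probabilities in this law have bounded sum. Given a stratum size $N_x\ge1$, Minkowski's inequality therefore bounds the mean square of each error by $C/N_x$. Since $N_x$ is binomial with success probability at least $\epsilon$, we have $\mathbb E\{1/(N_x+1)\}\le C/N$. It follows that $\mathbb E\Delta_m^2\le C/N$. The event $\mathcal E=\{\sum_m\Delta_m\le1/2\}$ thus fails with probability at most $Cn^2/N\le CN^{-1/2}$.

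Subtracting the population recursion from the sample recursion, $d=\hat\mu-\mu^*$ satisfies
$$d_m(x)=\xi_m(x)+\mathbb E\{d_{\tau_m}(X_{\tau_m})\mid X_m=x\},\qquad\|\xi_m\|_\infty\le(1+\|\hat\mu\|_\infty)\Delta_m.\tag{8}$$
The expectation is over a new unit, with $d$ held fixed.

By linearity, $d=\sum_jd^{(j)}$, where $d^{(j)}$ solves (8) with only $\xi_j$ retained. It vanishes after time $j$ and equals $\xi_j$ at time $j$. For $m<j$, it is the function $e_m$ of Lemma 1 started from $u_{j-1}=\mathbb E\{D_j\xi_j(X_j)\mid\mathcal F_{j-1}\}$.

Consequently $\|d\|_\infty\le\sum_j\|\xi_j\|_\infty$. On $\mathcal E$ this is at most $(3+\|d\|_\infty)/2$, so $\|d\|_\infty\le3$. For each $j>t$, choose a point of the interval $I_t$ associated with $d^{(j)}$, and let $k$ be the sum of these points. Lemma 1 gives, on $\mathcal E$,
$$|k|\le C,\qquad |d_m(x)-k|\le C\sum_j\rho^{(j-m)^+}\Delta_j.\tag{9}$$
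The constant $k$ depends on the cell and response, but not on $m$ or $x$.

*Effect on the pseudo-outcome.* For a new unit and a sequence of $h$ cells, find the time at which visits to these cells are completed in order, starting from $t$. Let $T$ be the largest such time over all sequences in $\mathcal C^h$. Convolving (6) $h$ times and taking a union bound gives
$$\mathbb P(T>t+j)\le C(j+1)^{h-1}\rho^j,\qquad 0\le j<n.$$
Thus $\mathbb P(T=\infty)\le Cn^{h-1}\rho^n$ and $\mathbb E\{(T-t)I(T<\infty)\}\le C$.

If $T<\infty$, then $\Phi^g$ involves the regressions only at times up to $T$, and only through differences within a cell. The constants $k$ in (9) therefore cancel. Since (5) is Lipschitz in bounded inputs, on $\mathcal E$ the plug-in error is at most $C\sum_j\rho^{(j-T)^+}\Delta_j$. As $T$ is independent of the training sample, this bound has expectation at most $CN^{-1/2}$ over $\{T<\infty\}$. On $\mathcal E\cap\{T=\infty\}$ the plug-in error is bounded by $C$.

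Averaging a bounded variable over the second half adds $CN^{-1/2}$. Off $\mathcal E$, the truncated estimator has error at most 2. Adding these contributions proves the theorem. ∎

## C Lower Bounds

**Lemma 3.** *Let $\Lambda$ be a finite measure for $U$ and the history preceding $A_s$, and let $\alpha(U)\in[0,1]$. Extend it to $\bar\Lambda$ as follows. Draw $A_s,\ldots,A_{K-1}\in\{0,1\}$ independently, each equal to zero with probability $\eta$. Let $Y_{m+1}$ be Bernoulli$(\alpha)$ if $A_m=0$, and zero otherwise.*

*Let $E$ be the event that fewer than $h$ of these treatments are zero, and let $\pi$ be its probability. Let $\chi\in[0,\bar\chi]$, with $\bar\chi<1$, be a function of the initial variables such that $\int(1-\pi\chi)\,d\Lambda=1$.*

*Then $dP=(1-\chi I_E)\,d\bar\Lambda$ is a probability law with initial marginal $(1-\pi\chi)\Lambda$ and unchanged outcome transitions. For $m\ge s$, given $U$ and the past, $A_m=0$ has probability at least $\eta$, and $A_m=1$ has probability at least $(1-\bar\chi)(1-\eta)$.*

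*Proof.* On any initial segment of the process, the density is $1-\chi\pi'$, where $\pi'$ is the probability of $E$ given the treatments so far. Revealing an outcome leaves this density unchanged. Revealing $A_m=0$ cannot increase $\pi'$, and so cannot decrease the density. Revealing $A_m=1$ multiplies the density by at least $1-\bar\chi$. ∎

### C.1 Proof of Theorem 7

Apply Lemma 3 with $s=t$, a constant earlier history, and $\bar\chi=(1-2\eta)/(1-\eta)$. Both treatment levels then have conditional probability at least $\eta$. Let $\Lambda_0$ give $U=\alpha=j/h$ mass $2^{-h}\binom hj$, for $0\le j\le h$. Put
$$\chi_\pm(j/h)=\bar\chi\,I\{(-1)^{h-j}=\pm1\},\qquad\Lambda=\Lambda_0/(1-\pi\bar\chi/2).$$
The resulting laws $P_\pm$, with counterfactuals generated by the same transitions, belong to $\mathcal M$. For any function $f$,
$$\int(\chi_+-\chi_-)f\,d\Lambda_0=\bar\chi\,2^{-h}\sum_{j=0}^h(-1)^{h-j}\binom hjf(j/h).$$
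The sum is an $h$th finite difference. It vanishes for polynomials of degree below $h$, and equals $h!/h^h$ for $f(\alpha)=\alpha^h$.

Off $E$, the laws coincide. On $E$, the likelihood of an observed record under $\bar\Lambda$ is a polynomial in $\alpha$ of degree below $h$. So the observed distributions coincide there as well.

Under $g$, the final outcome is 1 exactly when $h$ successive untreated outcomes are 1. Hence $\mathbb EY^g=\mathbb E\alpha^h$, and its two values differ by at least $\pi\bar\chi2^{-h}h!/h^h$. Moreover,
$$\pi\ge\binom n{h-1}\eta^{h-1}(1-\eta)^{n-h+1}\ge C^{-1}n^{h-1}(1-\eta)^n.$$
This proves the first claim. Every estimator has risk at least half this gap under one of the two laws.

For the term $N^{-1/2}$, assign treatment by independent fair coins. Let $U=\alpha$ be Bernoulli with mean $1/2$ or $1/2+1/(4\sqrt N)$, which is also $\mathbb EY^g$. The sample is a randomization of $(U_1,\ldots,U_N)$, and the two laws of that vector have bounded Kullback–Leibler divergence. Le Cam's two-point bound gives risk at least $C^{-1}N^{-1/2}$. Theorem 6 supplies the matching upper bound. ∎

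### C.2 Proof of Theorem 8

Let $U=\pm1$ with equal probability, and put $d=1/(8\sqrt t)$ and $\alpha=1/2+dU$. Let $Y_0$ be constant, and let $Y_1,\ldots,Y_t$ be independent Bernoulli$(\alpha)$ given $U$. Write $f_\pm$ for their two likelihoods, and $\bar U=\mathbb E(U\mid\bar Y_t)$. Then
$$\mathbb E\bar U^2=\sum\frac{(f_+-f_-)^2}{2(f_++f_-)}\le\sum(\sqrt{f_+}-\sqrt{f_-})^2=2\{1-(1-4d^2)^{t/2}\}\le\frac18.$$
So $\mathcal G=\{|\bar U|\le1/2\}$ has probability at least $1/2$.

For $\sigma=\pm1$ and $\kappa\in(0,1]$, set
$$\mathbb P_\sigma(A_t=0\mid U,\bar Y_t)=I_{\mathcal G}\,\frac{1+\sigma\kappa U}{4(1+\bar UU)},\qquad\lambda_t=-\sigma\kappa d.$$
Let $Y^0_{t+1}$ be Bernoulli$(\alpha+\lambda_t)$, and let all treated outcomes be zero. Write $\Lambda_\sigma$ for the law of $U$ and the data through $Y_{t+1}$.

Given $\bar Y_t$, the probability of $\{U=u,A_t=0\}$ is $I_{\mathcal G}(1+\sigma\kappa u)/8$. Hence $A_t=0$ has conditional probability $I_{\mathcal G}/4$, and the observed untreated outcome has conditional mean $1/2$, for either $\sigma$. The observed marginals of $\Lambda_\pm$ therefore agree, and Assumption 3 holds. However, $\mathbb E_\sigma Y^0_{t+1}=1/2-\sigma\kappa d$. Since
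$$\mathbb E(Y_{t+1}-Y^0_{t+1}\mid A_t=1)=\frac{\mathbb EY_{t+1}-\mathbb EY^0_{t+1}}{\mathbb P(A_t=1)},$$
the two effects differ by at least $2\kappa d$. It remains to extend the laws beyond time $t$. In both extensions, untreated counterfactuals for treated units are fresh Bernoulli$(\alpha+\lambda_m)$ draws.

(i) Take $\pi=(1-\eta)^{n-1}$ and $\kappa=\pi/8$. We check that $\Lambda_\sigma\ge(1-4\kappa)\Lambda_{-\sigma}$ atom by atom.

- On untreated atoms, the selection factors have ratio at least $1-2\kappa$. The outcome probabilities are at least $1/4$ and differ by at most $\kappa/4$.
- On treated atoms in $\mathcal G$, the probabilities given $\bar Y_t$ are at least $1/16$ and differ by $\kappa/4$.
- Off $\mathcal G$, the laws agree.

Put $\Lambda=\max(\Lambda_+,\Lambda_-)$ and $\chi_\sigma=(1-\Lambda_\sigma/\Lambda)/\pi$, so that $0\le\chi_\sigma\le1/2$. Apply Lemma 3 with $s=t+1$ and $h=1$. The resulting laws have initial marginals $\Lambda_\sigma$ and satisfy Assumptions 1 and 2, with $\lambda_m=0$ for $m\ne t$.

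They agree off $E$. On $E$, all later observations are constant, and the initial variables have measure
$$\pi(1-\chi_\sigma)\Lambda=\Lambda_\sigma-(1-\pi)\Lambda.$$
Its observed marginal does not depend on $\sigma$. The gap is $2\kappa d=\pi/(32\sqrt t)$.

(ii) Take $\kappa=1$, so that every unit untreated at $t$ has $U=\sigma$. Let $A_m=A_t$ and $\lambda_m=-\sigma d$ for all $m\ge t$. Under both laws, untreated units then have independent Bernoulli$(1/2)$ outcomes, and treated units have zero outcomes. The observed distributions agree for every $K$, and the gap is $2d=1/(4\sqrt t)$. ∎
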